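# Finite index rigidity of one-relator groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that isomorphic finite index subgroups of a finitely generated one-relator group have the same index, unless the group is a generalised Baumslag–Solitar group. To do so, we establish the same statement for all groups of cohomological dimension two with a finite hierarchy over virtually abelian subgroups.

## 1. Introduction

A group is *finite index rigid* if any two isomorphic subgroups of finite index in it have the same index. Equivalently, the degree of a finite connected cover of its classifying space is determined by the homotopy type of the cover. The simplest group without this property is $\mathbb Z$. More generally, it fails for every *generalised Baumslag–Solitar group* (GBS group), that is, for every fundamental group of a finite graph of groups with infinite cyclic vertex and edge groups. Many GBS groups are one-relator groups, for instance torus knot groups and the groups $BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$.

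The subject goes back to a question of Thurston. He asked whether homeomorphic finite covers of a compact 3-manifold have the same degree, provided that the manifold is not covered by a torus bundle or by the product of a surface and a circle. Hyperbolic volume gives the answer when there is a hyperbolic piece. The case of graph manifolds was settled by Wang–Wu and Yu–Wang [WW, YW].

For groups, rigidity follows whenever a multiplicative invariant, such as the Euler characteristic or an $\ell^2$-Betti number, is non-zero. Results which go beyond such invariants are recent. Lazarovich proved that non-elementary hyperbolic groups are finite index rigid [La]. Lazarovich, Rahamim and Sisto extended this to a large class of relatively hyperbolic groups [LRS], and Gupta and Lazarovich treated free-by-cyclic groups [GL].

These results leave the problem open for one-relator groups. The Euler characteristic vanishes for all torsion-free groups with two generators and one non-trivial relator, and many of these are neither relatively hyperbolic nor virtually free-by-cyclic. Examples are the groups
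$$\langle a,t\mid (tat^{-1})a^m(tat^{-1})^{-1}=a^n\rangle,\qquad |m|\neq|n|,\quad mn\ne0 .$$
Nor need such groups be residually finite, so one cannot simplify them at will by passing to a finite cover. Our main result solves the problem for all one-relator groups.

**Theorem 1.1.** *For a finitely generated one-relator group $G$ the following are equivalent:*

1. *$G$ is finite index rigid;*
2. *$G$ is not isomorphic to any of its proper subgroups of finite index;*
3. *$G$ is not a GBS group.*

Let $K$ denote the Klein bottle group. The groups *with an abelian hierarchy* form the smallest class which contains the trivial group and is closed under taking fundamental groups of finite graphs of groups with edge groups isomorphic to $1$, $\mathbb Z$, $\mathbb Z^2$ or $K$. Most of the paper is devoted to the following theorem.

**Theorem 1.2.** *Let $G$ be a group of cohomological dimension at most two with an abelian hierarchy. Then $G$ is finite index rigid if and only if it is not a GBS group.*

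The bound on the dimension cannot be dropped, as $F_2\times\mathbb Z^2$ shows. It holds automatically when all edge groups are cyclic. Thus Theorem 1.2 applies to all tubular groups, to Artin groups defined by trees, and to all iterated cyclic amalgams and HNN extensions of GBS groups. It also applies to finite index subgroups of polynomially growing free-by-cyclic groups, for which the conclusion is due to [GL].

The proof uses commensurability classes of cyclic subgroups, which we call lines. The lines form a graph on which every isomorphism between finite index subgroups acts. This graph is a variant of the incidence graph introduced by Kharlampovich and Miasnikov [KM2, Section 2]. We single out finitely many orbits of *singular* lines and show that, outside the GBS case, two singular lines are adjacent. If one of the two has modulus other than $\pm1$ with respect to the other, then the logarithms of the moduli add up to a volume.

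Otherwise we recover the index, up to a bounded factor, from a symmetric system of linear estimates. This step is in the spirit of the matrix arguments for graph manifolds in [WW, YW]. In place of the Euler characteristic of a base orbifold we use the rank and the modular image of a GBS group. Invariants of this kind were used by Casals-Ruiz, Kazachkov and Zakharov [CKZ] to compare finite index subgroups of Baumslag–Solitar groups; see also Levitt [Le].

Apart from standard facts, the proof of Theorem 1.2 uses only a theorem of Kropholler [Kr]. The deduction of Theorem 1.1 relies on [La] and on the recent preprints [LRS, KM1, KM2]. The statements we need from them are given in Section 6.

## 2. Preliminaries

We use Bass–Serre theory as in [Se]. All actions on trees are without inversions. We call a group *two-dimensional* if its cohomological dimension is at most two. Such a group is torsion-free, and its subgroups are two-dimensional. A *torus* is a subgroup isomorphic to $\mathbb Z^2$. Recall that a torsion-free group containing a torus of finite index is isomorphic to $\mathbb Z^2$ or $K$. The groups $\mathbb Z$, $\mathbb Z^2$ and $K$ count as GBS groups.

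A $G$-set is *cofinite* if it has finitely many orbits. We write $G_x$ for the stabiliser of a point $x$, and $H_x=H\cap G_x$ for $H\le G$. If $H$ has finite index and the $G$-set $X$ has $n$ orbits, then counting double cosets gives
$$\sum_{x\in H\backslash X}[G_x:H_x]=n\,[G:H]. \tag{1}$$
For subgroups $U,V,H$ of any group we have
$$[U:U\cap H]\le [U:U\cap V]\,[V:V\cap H]. \tag{2}$$

To prove rigidity it is enough to determine the index up to a bounded factor. This observation also appears in [LKM].

**Lemma 2.1.** *Suppose there is a constant $C$ such that $[G:H']\le C[G:H]$ whenever $H,H'\le G$ are isomorphic subgroups of finite index. Then $G$ is finite index rigid.*

*Proof.* Let $\alpha\colon H\to H'$ be an isomorphism and let $\lambda=[G:H']/[G:H]$. For every finite index subgroup $U\le H$ we have $[G:\alpha(U)]=\lambda[G:U]$. Put $H_1=H$ and $H_{n+1}=\alpha^{-1}(H_n\cap H')$. Then $\alpha^n$ is defined on $H_n$, and $[G:\alpha^n(H_n)]=\lambda^n[G:H_n]$. Hence $\lambda^n\le C$ for all $n$, so $\lambda\le1$. By symmetry $\lambda=1$. ∎

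Let $G$ be two-dimensional. Call $g,h\in G\setminus\{1\}$ equivalent if $g^m=h^n$ for some non-zero $m,n$. The equivalence classes are the *lines* of $G$, and $[g]$ is the line of $g$. The group $G$ acts on its lines by conjugation. The stabiliser $G_c$ of a line $c$ contains $c$ and carries the *modular homomorphism*
$$\Delta_c\colon G_c\to\mathbb Q^*,\qquad \Delta_c(g)=n/m\quad\text{if } ga^mg^{-1}=a^n,\ a\in c,\ mn\neq 0 .$$
This does not depend on $a,m,n$, and $\Delta_c$ is trivial on $c$.

We write $c\to d$ if $c\neq d$ and $d$ meets $G_c$. The arrow is *balanced* if $|\Delta_c(b)|=1$ for some, equivalently all, $b\in d\cap G_c$. In that case $b^2$ commutes with an element of $c$, and the two elements generate a torus. Hence $d\to c$ is also a balanced arrow. The lines $c$ and $d$ are *adjacent*, or *neighbours*, if $c\to d$ or $d\to c$.

The lines of a subgroup $V\le G$ are identified with the lines of $G$ which meet $V$. Arrows between such lines are the same in $V$ and in $G$.

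**Theorem 2.2** (Kropholler [Kr]). *A finitely generated two-dimensional group which fixes one of its lines is a GBS group.*

**Lemma 2.3.** *Let $M$ be a finitely generated two-dimensional group which fixes one of its lines $c$. Let $T$ be the Bass–Serre tree of a GBS decomposition of $M$.*

1. *If $M$ is not virtually abelian, then $c$ is the set of non-trivial elliptic elements.*
2. *Every torus in $M$ meets $c$.*
3. *If $y\in M$ and $|\Delta_c(y)|\ne1$, then the stabiliser of $[y]$ in $M$ is infinite cyclic.*

*Proof.* (1) All vertex stabilisers are commensurable, so the non-trivial elliptic elements form one line. If the elements of $c$ are hyperbolic, then $M$ preserves their common axis and acts on it with cyclic kernel. Then $M$ is virtually abelian.

(2) If $M$ is virtually abelian, then a torus has finite index in $M$. Otherwise apply (1) and the fact that $\mathbb Z^2$ cannot act freely on a tree.

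(3) No non-zero power of $y$ commutes with an element of $c$. So $M$ is not virtually abelian, and $y$ is hyperbolic by (1). The pointwise stabiliser of the axis of $y$ is a cyclic group of elliptic elements normalised by $y$. It is trivial because $|\Delta_c(y)|\neq1$. The stabiliser of $[y]$ preserves the axis, so it is a non-trivial torsion-free subgroup of the infinite dihedral group. ∎

The *plane* of a torus $P\le G$ is the set of lines which meet $P$. Distinct lines of a plane are adjacent. Two tori whose planes share two lines are commensurable, and commensurable tori have the same plane. So a plane is determined by any two of its lines.

**Lemma 2.4.** *Let $G$ be two-dimensional and let $\pi$ be the plane of a torus $P$. Then $P$ has finite index in $G_\pi$. In particular, every line which meets $G_\pi$ belongs to $\pi$, and $G_\pi$ acts on $\pi$ through a finite group.*

*Proof.* Take a free resolution $0\to F_2\to F_1\to F_0\to\mathbb Z\to0$ over $\mathbb ZG$, see [Br, VIII.2]. Each $F_i$ has a $\mathbb Z$-basis $B_i$ on which $G$ acts freely. Summation over $P$ identifies the coinvariants $(F_i)_P$ with the group of $P$-invariant formal sums of elements of $B_i$ with $P$-cofinite support. The boundary of such a sum is computed term by term. Hence the 2-cycles of this kind form a group $Z_P\cong H_2(P;\mathbb Z)\cong\mathbb Z$. Let $S_P\subseteq B_2$ be the common support of its non-zero elements.

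If $P'$ has finite index in $P$, then $Z_P\le Z_{P'}$, and so $S_P=S_{P'}$. Also $gS_P=S_{gPg^{-1}}$ for all $g\in G$. Therefore $G_\pi$ preserves $S_P$. It acts freely on this non-empty set, and $P$ has finitely many orbits there. So $[G_\pi:P]<\infty$. ∎

For one-relator groups, Lemmas 2.3(3) and 2.4 are contained in [KM2, Lemma 3.1].

**Definition 2.5.** A line of $G$ is *singular* if it has two distinct neighbours which are not adjacent to each other.

For example, the only singular line of $F_2\times\mathbb Z$ is the central one.

**Lemma 2.6.** *Let $G$ be two-dimensional.*

1. *If there is an unbalanced arrow $c\to d$, then $c$ is singular.*
2. *If a non-singular line $c$ belongs to a plane $\pi$, then all its neighbours belong to $\pi$. In particular, no other plane contains $c$.*

*Proof.* (1) Take $a\in c$ and $y\in d\cap G_c$, and put $M=\langle a,y\rangle$. By Lemma 2.3(3), the only line meeting $M_d$ is $d$. Hence $a\notin M_d$, so the neighbour $d'=ada^{-1}$ of $c$ is distinct from $d$. Likewise, the only line meeting $M_{d'}$ is $d'$. So $d$ and $d'$ are not adjacent.

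(2) Suppose that $d\notin\pi$ is a neighbour of $c$. Since $c$ is not singular, $d$ is adjacent to every line of $\pi$. So there are distinct $c_1,c_2\in\pi$ such that either $c_i\to d$ for both $i$, or $d\to c_i$ for both $i$.

In the first case some element of $d$ fixes $c_1$ and $c_2$, and hence fixes $\pi$. Then $d\in\pi$ by Lemma 2.4. In the second case $G_d$ contains a torus $P$ with plane $\pi$. Lemma 2.3(2), applied to the group generated by $P$ and an element of $d$, again gives $d\in\pi$. Both cases contradict the choice of $d$. ∎

**Remark 2.7.** Let $\alpha\colon H\to H'$ be an isomorphism between finite index subgroups of $G$. Every line meets both $H$ and $H'$, so $\alpha$ induces a permutation $c\mapsto\alpha c$ of the lines of $G$. It is equivariant with respect to $\alpha$, and $\Delta_{\alpha c}(\alpha(h))=\Delta_c(h)$ for $h\in H_c$. It therefore preserves balanced arrows, unbalanced arrows and singular lines.

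## 3. Finite index subgroups of GBS groups

We start with the well-known fact that GBS groups are never finite index rigid.

**Lemma 3.1.** *Every GBS group $G$ has a proper subgroup of finite index isomorphic to $G$.*

*Proof.* The group $G$ has a generator $a_v$ for each vertex of its graph. For each edge $e$ from $v$ to $w$ it has a generator $t_e$ and a relation $t_ea_v^{m_e}t_e^{-1}=a_w^{n_e}$, and $t_e=1$ for the edges of a maximal subtree.

Let $p$ be a prime dividing none of the labels $m_e,n_e$. Choose $x_v\in\mathbb F_p^*$ so that $m_ex_v=n_ex_w$ for the edges of the maximal subtree. Let $a_v$ act on $\mathbb F_p$ as translation by $x_v$, and let $t_e$ act as multiplication by $n_ex_w/(m_ex_v)$. This defines an action of $G$ in which every vertex group and every edge group is transitive.

It follows that the stabiliser $H$ of $0$ has index $p$ and has the same orbits as $G$ on the Bass–Serre tree. Its vertex and edge groups are the subgroups of index $p$ in those of $G$, and it contains every $t_e$. So $H$ is defined by the same labelled graph as $G$. ∎

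The next proposition says that this construction accounts for the whole failure of rigidity, up to a bounded factor.

Let $M$ be a GBS group which is not virtually abelian, and let $c$ be its line of elliptic elements. For a subgroup $L\le M$ of finite index, let $\operatorname{rk}L$ be the minimal number of generators of $L$. If the subgroup $\log|\Delta_c(L)|$ of $\mathbb R$ is cyclic, let $\ell(L)\geq0$ be its generator. Otherwise put $\ell(L)=0$. Define
$$\beta(L)=\operatorname{rk}L+\ell(L).$$
For positive quantities $A$ and $B$, we write $A\asymp B$ if $A/B$ is bounded above and below by positive constants.

**Proposition 3.2.** *Fix $a\in c$. For all subgroups $L\le M$ of finite index,*
$$[M:L]\asymp\beta(L)\,[\langle a\rangle:\langle a\rangle\cap L],$$
*with constants depending only on $M$ and $a$.*

*Proof.* Choose a non-zero power $z$ of $a$ such that $szs^{-1}\in\langle a\rangle$ for all $s$ in a finite generating set of $M$. In any finite quotient of $M$, the images of $\langle z\rangle$ and $s\langle z\rangle s^{-1}$ are subgroups of the same order in a finite cyclic group, so they coincide. Thus $\langle z\rangle$ has normal image in every finite quotient.

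Let $N$ be the normal closure of $z$, and put $f=[LN:L]$ and $h=[M:LN]$, so that $[M:L]=fh$. Working modulo the normal core of $L$, we see that $LN=LZ$ for every conjugate $Z$ of $\langle z\rangle$. Hence $[Z:Z\cap L]=f$ for every such $Z$.

The group $M$ has finitely many orbits of edges on its Bass–Serre tree $T$. So (2) gives
$$[\langle a\rangle:\langle a\rangle\cap L]\asymp f\qquad\text{and}\qquad[M_e:L_e]\asymp f,$$
uniformly over the edges $e$ of $T$. It remains to prove that $\beta(L)\asymp h$.

We begin with the upper bound. By (1), the number $E$ of edges of $L\backslash T$ satisfies $E\asymp[M:L]/f=h$. A GBS group whose graph has $E$ edges is generated by $E+1$ elements. Further, $\Delta_c$ is trivial on $N$, so $\Delta_c(L)$ has index at most $h$ in $\Delta_c(M)$. This gives $\ell(L)\le h\,\ell(M)$. Hence $\beta(L)/h$ is bounded above.

For the lower bound, put $Q=M/N$. Since $N$ is generated by elliptic elements, $N\backslash T$ is a tree. The group $Q$ acts on it cocompactly with finite stabilisers. So $Q$ has a free subgroup $F$ of finite rank $r$ and finite index $j$. The image $\bar L$ of $L$ in $Q$ has index $h$.

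Suppose that $r\ge2$. The subgroup $\bar L\cap F$ has index at least $h/j$ in $F$ and at most $j$ in $\bar L$. By the Schreier formula,
$$(r-1)h/j\le\operatorname{rk}(\bar L\cap F)-1\le j\operatorname{rk}L .$$

Suppose that $r\le1$, so that $Q$ is virtually cyclic. If $|\Delta_c|$ were trivial, we would have $szs^{-1}=z^{\pm1}$ for all generators $s$. Then $N=\langle z\rangle$, and $M$ would be virtually abelian. So $\log|\Delta_c|$ induces a non-trivial homomorphism $Q\to\mathbb R$. Its image is infinite cyclic and its kernel has finite order $\kappa$. Therefore $\ell(M)>0$ and $\ell(L)\ge h\,\ell(M)/\kappa$.

In both cases $\beta(L)/h$ is bounded below by a positive constant. ∎

## 4. Structure of groups with an abelian hierarchy

Let $\mathcal A$ be the smallest class of groups which contains $\mathbb Z$ and is closed under taking fundamental groups of finite graphs of groups with edge groups isomorphic to $\mathbb Z$, $\mathbb Z^2$ or $K$. A group with an abelian hierarchy has a finite classifying space, so its Euler characteristic $\chi$ is defined.

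**Lemma 4.1.** *If $G\ne1$ has an abelian hierarchy, then $\chi(G)\le0$. If moreover $\chi(G)=0$, then $G\in\mathcal A$.*

*Proof.* By induction, we may write $G$ as a finite graph of groups as in the definition, whose non-trivial vertex groups satisfy the lemma. If an edge is not a loop and one of its endpoints has trivial group, collapse it. This creates no new vertex groups. In the end either $G$ is free, and the lemma is clear, or all vertex groups are non-trivial.

In the second case, $\chi(G)$ is the sum of the non-positive numbers $\chi(G_v)$ minus the number of trivial edge groups. So $\chi(G)\le0$. Equality forces all vertex groups to lie in $\mathcal A$ and all edge groups to be non-trivial. ∎

We now isolate the finiteness properties that we need.

**Definition 4.2.** A two-dimensional group $G$ is *tame* if the following hold.

- (T1) The stabiliser of every line is finitely generated.
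- (T2) The set of singular lines is cofinite.
- (T3) For every invariant cofinite set $\Sigma$ of lines, the set of adjacent pairs in $\Sigma\times\Sigma$ is cofinite.

**Lemma 4.3.** *In a tame group $G$, a plane $\pi$ contains only finitely many lines from each orbit $\Sigma$.*

*Proof.* By (T3), the pairs of distinct lines of $\pi\cap\Sigma$ lie in finitely many $G$-orbits. An element taking one such pair to another belongs to $G_\pi$. By Lemma 2.4, this group acts on $\pi$ through a finite group. So there are finitely many such pairs. ∎

**Proposition 4.4.** *Every two-dimensional group in $\mathcal A$ is tame.*

*Proof.* The group $\mathbb Z$ is tame. By induction, it suffices to consider a two-dimensional group $G$ acting cocompactly on a tree $T$, with tame vertex stabilisers and with edge stabilisers isomorphic to $\mathbb Z$, $\mathbb Z^2$ or $K$.

The elements of a line are either all elliptic, or all hyperbolic with a common axis. We call the line elliptic or hyperbolic accordingly. For an elliptic line $c$, let $T_c$ consist of the vertices and edges whose stabilisers meet $c$. It is the directed union of the fixed trees of the elements of $c$, so it is a $G_c$-invariant subtree.

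*Step 1. Let $c$ be elliptic and let $d$ be a neighbour of $c$. If $d$ is elliptic, then $T_c\cap T_d\neq\emptyset$. If $d$ is hyperbolic, then its axis lies in $T_c$.*

If $c\to d$, then some element of $d$ preserves $T_c$, so it has a fixed point or its axis in $T_c$. If $d\to c$ and $d$ is elliptic, exchange the roles of $c$ and $d$. If $d\to c$ and $d$ is hyperbolic, then some $a\in c$ preserves the axis of $d$, and $a^2$ fixes it pointwise.

*Step 2. For a plane $\pi$, let $E_\pi$ be the set of edges whose stabilisers contain a torus with plane $\pi$. There is a number $N$ such that $|E_\pi|\le N$ for all $\pi$.*

A non-cyclic edge stabiliser $G_e$ has a single plane $\pi_e$, and it has finite index in $G_{\pi_e}$ by Lemma 2.4. If both $e$ and $ge$ lie in $E_\pi$, then $g\in G_\pi$. So we can take for $N$ the sum of the indices $[G_{\pi_e}:G_e]$ over the orbits of edges with non-cyclic stabiliser.

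*Step 3. Let $c$ be hyperbolic. Then $G_c$ is finitely generated, $c$ is not singular, and $c$ has finitely many neighbours in each $G$-orbit.*

Let $A$ be the axis of $c$. There is at most one elliptic line $z$ with $A\subseteq T_z$. Indeed, two such lines would meet all edge stabilisers along $A$. All edges of $A$ would then lie in one set $E_\pi$, contrary to Step 2. By Step 1, $z$ is the only possible elliptic neighbour of $c$.

Let $S$ be the setwise stabiliser of $A$, and let $S_0$ be its pointwise stabiliser. The group $S_0$ lies in an edge stabiliser, and its non-trivial elements belong to $z$. So $S_0$ is trivial or infinite cyclic. We have $G_c\le S$. Every hyperbolic neighbour of $c$ has axis $A$, and so meets $S$.

If $S_0=1$, then $S\cong\mathbb Z$. Hence $c$ has at most one neighbour, and the claims follow.

If $S_0\cong\mathbb Z$, then $S$ is virtually $\mathbb Z^2$, and all neighbours of $c$ belong to its plane $\pi$. So $G_c$ is finitely generated and $c$ is not singular. An element taking one hyperbolic line of $\pi$ to another preserves $A$, and $S$ acts on $\pi$ through a finite group. This proves the last claim.

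*Step 4. If $c$ is elliptic, then $G_c\backslash T_c$ is finite.*

We first check that this graph is locally finite. Let $v$ be a vertex of $T_c$, and let $e$ represent one of the finitely many $G_v$-orbits of edges of $T$ at $v$. If $g\in G_v$ and $ge$ lies in $T_c$, then the line $g^{-1}cg$ meets $G_e$. There are finitely many possibilities for this line: one if $G_e$ is cyclic, and otherwise finitely many by Lemma 4.3 applied to $G_v$. If $g$ and $g'$ give the same line, then $ge$ and $g'e$ are in the same orbit of $G_v\cap G_c$. This proves local finiteness.

Call a vertex $v$ of $T_c$ *marked* if $c$ is singular as a line of $G_v$, or if some edge of $T_c$ at $v$ has cyclic stabiliser. By (T2) for the vertex stabilisers, the pairs $(v,c)$ with $v$ marked in $T_c$ form a cofinite $G$-set. In particular, $T_c$ has finitely many $G_c$-orbits of marked vertices.

If $v$ is not marked, then all edges of $T_c$ at $v$ lie in a single set $E_\pi$ with $c\in\pi$. This follows from Lemma 2.6(2) applied to $G_v$. Consequently, if $T_c$ has no marked vertex, then all its edges lie in one set $E_\pi$, and $T_c$ is finite.

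If $T_c$ has a marked vertex, consider a shortest path from any vertex of $T_c$ to the set of marked vertices. Its edges lie in one set $E_\pi$, so its length is at most $N$. Thus every vertex of the locally finite graph $G_c\backslash T_c$ is within distance $N$ of a fixed finite set, and the graph is finite.

*Step 5. The group $G$ is tame.*

For hyperbolic lines, (T1) holds by Step 3. For an elliptic line $c$, the group $G_c$ acts cocompactly on $T_c$ with finitely generated vertex stabilisers $G_v\cap G_c$. So it is finitely generated.

For (T2), by Step 3 and the cofiniteness of the set of marked pairs, it suffices to show that an elliptic line $c$ is not singular if $T_c$ has no marked vertex. In this case $T_c$ is finite. By Step 1, every neighbour of $c$ meets $G_v$ for some vertex $v$ of $T_c$. If $T_c$ is a single vertex $v$, then the neighbours of $c$ are pairwise adjacent, since $c$ is not singular in $G_v$. Otherwise the edges of $T_c$ lie in one set $E_\pi$, and $\pi$ is a plane of $G_v$ for every vertex $v$ of $T_c$. By Lemma 2.6(2) in these groups, all neighbours of $c$ belong to $\pi$. So $c$ is not singular.

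For (T3), let $\Sigma$ be an invariant cofinite set of lines. The adjacent pairs in $\Sigma\times\Sigma$ which contain a hyperbolic line form finitely many orbits, by Step 3. By Step 1, every other adjacent pair lies in $\Sigma_v\times\Sigma_v$ for some vertex $v$, where $\Sigma_v$ is the set of lines of $\Sigma$ meeting $G_v$. By Step 4, the set of pairs $(v,c)$ with $c\in\Sigma_v$ is $G$-cofinite. So each $\Sigma_v$ is $G_v$-cofinite. It remains to apply (T3) in $G_v$, for $v$ in a finite set of orbit representatives. ∎

The next proposition recognises the GBS groups among these groups by their singular lines.

**Proposition 4.5.** *Let $G\in\mathcal A$ be two-dimensional. If no two singular lines of $G$ are adjacent, then $G$ is a GBS group.*

*Proof.* Consider the graph whose vertices are the lines of $G$ and whose edges join adjacent lines. Let $W$ be a connected component. There are three cases.

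- $W$ consists of one line $c$. Then $G_W=G_c$.
- $W$ contains a singular line $c$. A neighbour $d$ of $c$ is not singular, so every other neighbour of $d$ is adjacent to $c$. Hence $W$ consists of $c$ and its neighbours, and $c$ is its only singular line. Again $G_W=G_c$.
- $W$ has an edge and contains no singular line. By Lemma 2.6(1) its arrows are balanced, so it contains a plane $\pi$. By Lemma 2.6(2), $W=\pi$ and $G_W=G_\pi$.

In each case $[g]\in W$ for every non-trivial $g\in G_W$. In the first two cases this follows from the definition of adjacency, and in the third from Lemma 2.4.

We claim that if a subgroup $V\le G$ belongs to $\mathcal A$, then all its lines lie in one component. This is clear for $V\cong\mathbb Z$. Suppose that $V$ acts on a tree with non-trivial edge stabilisers, and that the claim holds for the vertex stabilisers. Each vertex then determines a component, and adjacent vertices determine the same one. So all vertices determine the same component $W$. Hence $V\le G_W$, and all lines of $V$ lie in $W$. The claim follows by induction.

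Taking $V=G$, we find that $G=G_c$ for a line $c$ or $G=G_\pi$ for a plane $\pi$. So $G$ is a GBS group, by Theorem 2.2 or Lemma 2.4. ∎

## 5. Rigidity criterion for some two-dimensional groups

In this section we prove the following criterion. It does not require a hierarchy.

**Theorem 5.1.** *A tame group with two adjacent singular lines is finite index rigid.*

We distinguish two cases, according to whether some arrow between singular lines is unbalanced.

**Lemma 5.2.** *If a tame group $G$ has an unbalanced arrow between two singular lines, then $G$ is finite index rigid.*

*Proof.* Let $\Omega$ be the set of pairs $x=(c,d)$ of singular lines such that $c\to d$ is an unbalanced arrow. It is non-empty, and it is cofinite by (T2) and (T3). By (T1) and Lemma 2.3(3), the stabiliser $G_x=G_c\cap G_d$ is infinite cyclic. Its non-trivial elements lie in $d$, so $|\Delta_c|$ is injective on it.

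For a subgroup $H$ of finite index, let $w_H(x)>0$ be the generator of $\log|\Delta_c(H_x)|$. Put
$$\operatorname{vol}(H)=\sum_{x\in H\backslash\Omega}w_H(x).$$
The function $w_G$ is $G$-invariant, and $w_H(x)=[G_x:H_x]\,w_G(x)$. Applying (1) to each orbit, we get
$$\operatorname{vol}(H)=[G:H]\operatorname{vol}(G),\qquad 0<\operatorname{vol}(G)<\infty .$$
By Remark 2.7, isomorphic subgroups of finite index have the same value of $\operatorname{vol}$. Hence they have the same index. ∎

**Lemma 5.3.** *Let $G$ be a tame group with two adjacent singular lines. If all arrows between singular lines are balanced, then $G$ is finite index rigid.*

*Proof.* Let $\Pi$ be the set of ordered pairs of adjacent singular lines. It is non-empty and cofinite. For $x=(c,d)\in\Pi$ put $\bar x=(d,c)$. Let $\Sigma$ be the set of first coordinates of pairs in $\Pi$. For $c\in\Sigma$, let $\Pi_c$ be the set of pairs in $\Pi$ with first coordinate $c$. The number of $G_c$-orbits in $\Pi_c$ lies between $1$ and $|G\backslash\Pi|$.

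We first note that $G_c$ is not virtually abelian for $c\in\Sigma$. If a neighbour $d$ of $c$ did not meet $G_c$, there would be an unbalanced arrow $d\to c$. Then $d$ would be singular by Lemma 2.6(1), contrary to our assumption. So all neighbours of $c$ meet $G_c$. Two of them are not adjacent, which is impossible in a virtually abelian group. By (T1), Theorem 2.2 and Lemma 2.3(1), Proposition 3.2 applies to $G_c$ and its line $c$.

Let $x=(c,d)\in\Pi$. The lines $c$ and $d$ lie in the plane $\pi$ of a torus, and $G_x=G_c\cap G_d$ lies between this torus and $G_\pi$. Put
$$P_x=\ker\Delta_c\cap\ker\Delta_d,\qquad A_x=(P_x\cap c)\cup\{1\}.$$
By Lemma 2.4, the group $P_x=P_{\bar x}$ is virtually $\mathbb Z^2$ and has finite index in $G_x$. Being finitely generated, it centralises an element of $c$ and an element of $d$. So its centre has rank two, and $P_x\cong\mathbb Z^2$. The subgroups $A_x$ and $A_{\bar x}$ are infinite cyclic, and their product is direct and has finite index in $P_x$.

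For a subgroup $H\le G$ of finite index, define
$$f_H(x)=[A_x:A_x\cap H],\qquad \delta_H(x)=[P_x\cap H:(A_x\cap H)(A_{\bar x}\cap H)].$$
Both functions are $H$-invariant, and $\delta_H(\bar x)=\delta_H(x)$. In the estimates below, the constants depend only on $G$. Indeed, conjugating $x$ and $H$ simultaneously reduces each estimate to finitely many pairs $x$.

Computing the index of $(A_x\cap H)(A_{\bar x}\cap H)$ in $P_x$ in two ways gives
$$[P_x:P_x\cap H]\,\delta_H(x)=\delta_G(x)\,f_H(x)\,f_H(\bar x).$$
Together with (2), this yields
$$[G_x:H_x]\asymp\frac{f_H(x)\,f_H(\bar x)}{\delta_H(x)}. \tag{3}$$
Proposition 3.2, applied to $G_c$ and a generator of $A_x$, gives
$$f_H(x)\asymp\frac{[G_c:H_c]}{\beta(H_c)}\qquad\text{for all }x\in\Pi_c. \tag{4}$$
By (1) for the action of $G_c$ on $\Pi_c$,
$$\sum_{x\in H_c\backslash\Pi_c}[G_x:H_x]\asymp[G_c:H_c].$$
Substituting (3) and (4) and cancelling $[G_c:H_c]$, we obtain
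$$\sum_{x\in H_c\backslash\Pi_c}\frac{f_H(\bar x)}{\delta_H(x)}\asymp\beta(H_c)\qquad\text{for all }c\in\Sigma. \tag{5}$$

Now let $\alpha\colon H\to H'$ be an isomorphism between subgroups of finite index. By Remark 2.7 it permutes $\Pi$. It maps $H_c$ onto $H'_{\alpha c}$, respecting the modular homomorphisms. It therefore maps $P_x\cap H$ onto $P_{\alpha x}\cap H'$, and $A_x\cap H$ onto $A_{\alpha x}\cap H'$. Hence
$$\delta_{H'}(\alpha x)=\delta_H(x),\qquad\beta(H'_{\alpha c})=\beta(H_c).$$
So estimate (5) for $H'$ and $\alpha c$ reads
$$\sum_{x\in H_c\backslash\Pi_c}\frac{f_{H'}(\alpha\bar x)}{\delta_H(x)}\asymp\beta(H_c). \tag{6}$$

The isomorphism $\alpha$ need not preserve the numbers $f_H(x)$. We therefore pair the two families of numbers, and consider
$$B(\alpha)=\sum_{x\in H\backslash\Pi}\frac{f_H(x)\,f_{H'}(\alpha\bar x)}{\delta_H(x)}.$$
Group the terms by the first coordinate of $x$. Using (4), then (6), then (1), we get
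$$B(\alpha)\asymp\sum_{c\in H\backslash\Sigma}\frac{[G_c:H_c]}{\beta(H_c)}\sum_{x\in H_c\backslash\Pi_c}\frac{f_{H'}(\alpha\bar x)}{\delta_H(x)}\asymp\sum_{c\in H\backslash\Sigma}[G_c:H_c]\asymp[G:H].$$
On the other hand, the substitution $y=\alpha\bar x$ gives
$$B(\alpha)=\sum_{y\in H'\backslash\Pi}\frac{f_{H'}(y)\,f_H(\alpha^{-1}\bar y)}{\delta_{H'}(y)}=B(\alpha^{-1})\asymp[G:H'].$$
Thus $[G:H]\asymp[G:H']$, with constants depending only on $G$. By Lemma 2.1, $G$ is finite index rigid. ∎

Lemmas 5.2 and 5.3 together prove Theorem 5.1.

## 6. Proof of the main results

*Proof of Theorem 1.2.* A GBS group is not finite index rigid, by Lemma 3.1. Suppose that $G$ is not a GBS group. If $\chi(G)\neq0$, then $G$ is finite index rigid, because $\chi(H)=[G:H]\chi(G)$ for every subgroup $H$ of finite index.

If $\chi(G)=0$, then $G\in\mathcal A$ by Lemma 4.1. By Proposition 4.4 the group $G$ is tame, and by Proposition 4.5 it has two adjacent singular lines. So it is finite index rigid by Theorem 5.1. ∎

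We now state the results on one-relator groups and relatively hyperbolic groups that we need. A conjugation-invariant family of non-trivial subgroups is *malnormal* if its members are malnormal and distinct members intersect trivially. Following [KM1], let $\mathcal M(G)$ be the least malnormal family such that every subgroup of $G$ isomorphic to some $BS(m,n)$, including $\mathbb Z^2$, lies in one of its members. This family may be empty, and it may be $\{G\}$.

**Theorem 6.1** (Kharlampovich–Miasnikov). *Let $G$ be a finitely generated torsion-free one-relator group.*

1. *The family $\mathcal M(G)$ consists of finitely many conjugacy classes of finitely generated subgroups, and $G$ is hyperbolic relative to it. No member of $\mathcal M(G)$ is hyperbolic relative to a family of proper subgroups* [KM1, Theorem A and Proposition 2.2].
2. *If $\mathcal M(G)=\{G\}$, then $G$ has a finite hierarchy whose terminal groups are GBS groups. Each of its steps is a finite graph of groups with edge groups isomorphic to $\mathbb Z$, $\mathbb Z^2$ or $K$* [KM2, Sections 2–5, in particular Theorems 3.1 and 4.1].

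**Theorem 6.2.**

1. *Non-elementary hyperbolic groups are finite index rigid* [La, Theorem A].
2. *Let $G\not\cong\mathbb Z$ be torsion-free and hyperbolic relative to finitely many proper subgroups. Suppose that each of these subgroups has a finite classifying space and is not hyperbolic relative to any family of proper subgroups. Then $G$ is finite index rigid* [LRS, Theorem 1.1].

To combine these theorems we use the following known fact.

**Lemma 6.3.** *Every finitely generated subgroup $D$ of a finitely generated torsion-free one-relator group $G$ has a finite classifying space.*

*Proof.* We may assume that $G$ is not free. Let $X$ be the presentation complex for a cyclically reduced relator. Since the relator is not a proper power, $X$ is diagrammatically reducible, that is, it admits no reduced spherical diagram [Ge].

The group $D$ is finitely presented by [JL]. Represent its generators by a wedge of subdivided circles mapping to $X$, attach van Kampen diagrams for its relators, and fold. This produces an immersion $Y\to X$ of a finite complex. Folding is surjective on fundamental groups, and $D\to G$ is injective, so $\pi_1Y\cong D$.

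A reduced spherical diagram in $Y$ would map to a reduced spherical diagram in $X$. So $Y$ is diagrammatically reducible, and hence aspherical [Ge]. ∎

*Proof of Theorem 1.1.* Clearly (1) implies (2), and (2) implies (3) by Lemma 3.1. Assume that $G$ is not a GBS group. We show that it is finite index rigid, and we may assume that $G\ne1$.

Suppose first that $G$ has torsion. Then $G=\langle x_1,\dots,x_n\mid w^k\rangle$, where $k\ge2$ and $w$ is not a proper power. This group is virtually torsion-free [FKS], and its rational Euler characteristic is $1-n+1/k\neq0$, see [Ch]. So $G$ is finite index rigid.

Now suppose that $G$ is torsion-free. It is then two-dimensional [Ly], and $G\not\cong\mathbb Z$ because $\mathbb Z$ is a GBS group. There are three cases.

If $\mathcal M(G)$ is empty, then $G$ is a non-elementary hyperbolic group by Theorem 6.1(1). So Theorem 6.2(1) applies.

If $\mathcal M(G)$ is non-empty and different from $\{G\}$, then its members are proper subgroups. By Theorem 6.1(1) and Lemma 6.3, the hypotheses of Theorem 6.2(2) are satisfied.

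If $\mathcal M(G)=\{G\}$, then $G$ has an abelian hierarchy by Theorem 6.1(2), since every GBS group has one. So $G$ is finite index rigid by Theorem 1.2. ∎

## References

[Br] K. S. Brown, *Cohomology of groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[CKZ] M. Casals-Ruiz, I. Kazachkov, A. Zakharov, *Commensurability of Baumslag–Solitar groups*, arXiv:1910.02117.

[Ch] I. M. Chiswell, *Euler characteristics of groups*, Math. Z. 147 (1976), 1–11.

[FKS] J. Fischer, A. Karrass, D. Solitar, *On one-relator groups having elements of finite order*, Proc. Amer. Math. Soc. 33 (1972), 297–301.

[Ge] S. M. Gersten, *Reducible diagrams and equations over groups*, in: Essays in group theory, MSRI Publ. 8, Springer, 1987, 15–73.

[GL] R. Gupta, N. Lazarovich, *Finite index rigidity of free-by-cyclic groups*, arXiv:2610.11383.

[JL] A. Jaikin-Zapirain, M. Linton, *On the coherence of one-relator groups and their group algebras*, Ann. of Math. 201 (2025).

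[KM1] O. Kharlampovich, A. Miasnikov, *Relative hyperbolicity of one-relator groups and their Baumslag–Solitar subgroups*, arXiv:2612.24512.

[KM2] O. Kharlampovich, A. Miasnikov, *The isomorphism problem for one-relator groups*, arXiv:2612.38287.

[Kr] P. H. Kropholler, *Baumslag–Solitar groups and some other groups of cohomological dimension two*, Comment. Math. Helv. 65 (1990), 547–558.

[La] N. Lazarovich, *Finite index rigidity of hyperbolic groups*, arXiv:2302.04484.

[LKM] N. Lazarovich, S. Krishna M S, M. Mj, *Average distortion of commensurators of hyperbolic groups*, arXiv:2606.27085.

[LRS] N. Lazarovich, G. Rahamim, A. Sisto, *Finite index rigidity of relatively hyperbolic groups*, arXiv:2509.04323.

[Le] G. Levitt, *Generalized Baumslag–Solitar groups: rank and finite index subgroups*, Ann. Inst. Fourier 65 (2015), 725–762.

[Ly] R. C. Lyndon, *Cohomology theory of groups with a single defining relation*, Ann. of Math. 52 (1950), 650–665.

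[Se] J.-P. Serre, *Trees*, Springer, 1980.

[WW] S. Wang, Y.-Q. Wu, *Covering invariants and co-Hopficity of 3-manifold groups*, Proc. London Math. Soc. 68 (1994), 203–224.

[YW] F. Yu, S. Wang, *Covering degrees are determined by graph manifolds involved*, Comment. Math. Helv. 74 (1999), 238–247.
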